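# Self-aligned, tilt-addressed fabrication process for many-qubit silicon quantum computer devices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe a self-aligned process that loads $N$ qubit sites with one donor each, using a broad ion beam, one impact detector and masks that never move. A perforated sheet above the implantation windows lets the tilt of the beam select one site at a time. The yield is at least $(1-\varepsilon)^N$, where $\varepsilon$ is set by detector errors and stray ions. A fixed mask at fixed incidence gives at most $N!/N^N$. We also prove that the process uses the fewest possible beam settings. With $K\le N$ settings, no protocol has yield above $2^{-(N-K)}$, even if it learns where every ion lands, and this bound is attained for $K\ge N/2$. The results are theoretical, and no device has been made.

---

Donor spins in silicon offer long-lived qubits in a material suited to industrial processing. In the Kane architecture [1] and its dipole-coupled successor [2], surface gates control each donor and a single electron transistor (SET) reads it out. A large processor therefore needs exactly one donor at each of many sites, with every donor registered to its gate.

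Buehler *et al.* [3] addressed registration by implanting through windows formed where two resist patterns cross. One of these patterns later defines the gates and SETs by shadow evaporation. The weakness of this process is its yield $Y$, the probability that all $N$ windows receive exactly one ion. A timed implant gives $e^{-N}$. Counting the ions raises this only to $N!/N^N$, which is $1/2$ for the two-donor devices subsequently made [4]. For larger arrays, Ref. [3] called for a beam confined to one site and stepped across the chip. Later work has taken that route, with focused beams [5,6] or scanned apertures [7,8]. Jakob *et al.* [8] have implanted $16\times16$ arrays through a 45 nm aperture in an atomic force microscope cantilever, and report a detection confidence of 99.99%.

This paper presents a process with two advantages over these approaches: (i) it loads the sites individually with neither focusing nor a scanned probe, while keeping the self-alignment of Ref. [3]; and (ii) if a Gaussian spot is used, it multiplies the exponent of the crosstalk between sites by a factor chosen in the mask design. We also establish a limit on yield that applies to any implanter under any feedback.

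Steering the beamlets of a broad beam by tilt is known from nanopantography [9] and atom beam lithography [10], where many copies of a pattern are written together. The parallax barrier and the vernier are classical, and aperture arrays arranged so that only one pair transmits are used in electron optics [11]. Here these ideas serve to select a single self-aligned window.

We first set out the geometry. The windows are prepared as in Ref. [3] and are modelled as vertical channels of height $h$ and square cross-section $w\times w$. They lie on a square lattice of pitch $p$; a linear register is one row of this lattice. Above them is fixed a *selector*, an opaque sheet of thickness $t$ with its mid-plane at height $H$. It carries square holes of side $u$, each centred within $e$ of its nominal position along both axes.

Ions travel in straight lines and stop when they meet either mask. Scattering is included separately below. A trajectory that lands at $y$ passes through $y+zs$ at height $z$, and both components of its slope $s$ lie within $\alpha$ of the chosen tilt. Thus $\alpha$ covers divergence and pointing error.

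Choose positive integers $m$ and $q$, and put $n=mq$ and $\delta=p/m$. Along each axis the nominal hole coordinates are

$$c_k=kqp+(k \bmod m)\,\delta+c,\qquad k\in\mathbb Z, \tag{1}$$

with $c=(n+1-2m)\delta/2$. The holes occupy the Cartesian product of these coordinates. To address the site with index $j=kq+v$ along an axis, where $0\le v<q$, that component of the tilt is set to

$$s_j=\frac{c_k-jp}{H}=\frac{c+[(k\bmod m)-mv]\,\delta}{H}. \tag{2}$$

As $j$ runs through the residues modulo $n$, the bracket takes $n$ consecutive integer values. No slope component therefore exceeds $s_*=(n-1)\delta/2H+\alpha$ in magnitude. The case $m=1$ is a parallax barrier. For larger $m$ the holes form a vernier, which reduces the required tilt range by the factor $m$.

*Let $b=w+2H\alpha+2e$, and suppose that*

$$b+ts_*\le u<2\delta-b,\qquad hs_*<w. \tag{3}$$

*Then the tilt $(s_{j_1},s_{j_2})$ admits ions to precisely those windows whose indices are congruent to $(j_1,j_2)$ modulo $n$. Each of them is exposed over an area of at least $A=(w-hs_*)^2$.*

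To see this, consider one axis, a window $j'$ and a hole $k'$. Equations (1) and (2) give

$$c_{k'}-j'p-Hs_j=\delta\,\big[(k'\bmod m)-(k\bmod m)+m(k'q-j'+v)\big].$$

The bracket is an integer. It vanishes only if $k'\equiv k \pmod m$ and $j'-j=(k'-k)q$. A hole satisfying both conditions exists exactly when $j'\equiv j\pmod n$.

A trajectory that reaches window $j'$ crosses the mid-plane within $w/2+H\alpha$ of $j'p+Hs_j$. If $j'\not\equiv j$, it is therefore at least $\delta-b/2>u/2$ from every actual hole centre, and is stopped. If $j'\equiv j$, it stays within $b/2+ts_*/2\le u/2$ of one hole centre throughout the sheet, and passes. Transmission requires passage along both axes. Finally, the channel walls shadow a strip of width at most $hs_*$ along each axis, which proves the claim.

The selector decides which window is exposed, but every ion still enters the silicon inside the footprint of a window. Misalignment of the selector within Eq. (3) therefore adds nothing to the bound on donor-to-gate registration. After implantation the selector is removed and metallisation proceeds as in Ref. [3].

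An array of $N=n^2$ sites needs only $m^2$ holes, and the beam may flood the whole array. For each site in turn, the tilt is set and the beam is admitted until the detector fires. Suppose that:

- ions reach the target window as a Poisson process of rate $r$, with $r_0\le r\le r_1$;
- stray ions reach all other windows at a total rate of at most $\xi r$;
- an ion is detected with probability at least $\eta$, and dark counts occur at rate $\nu$;
- the beam is blanked within a time $\tau$ of a detected impact.

A step is faultless if its first event is a target ion, that ion is detected, and no other ion arrives before blanking. Whatever happened in earlier steps, this has probability at least $\eta e^{-(1+\xi)r_1\tau}/(1+\xi+\nu/r_0)$. Hence, for $\varepsilon\le1$,

$$Y\ge(1-\varepsilon)^N,\qquad \varepsilon=(1-\eta)+\xi+\nu/r_0+(1+\xi)r_1\tau . \tag{4}$$

In the straight-line model $\xi=0$, so the loss is due entirely to detection and blanking.

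The process uses $N$ beam settings. One might hope to manage with fewer by exposing several windows together, locating each impact and adapting the later exposures. We now bound what any such scheme can achieve.

A *setting* is any state of the apparatus, including tilt, beam position and the position of any stencil or shutter. In each setting, ions enter the sites as independent Poisson processes. The normalised rates form a probability vector $\pi$, which we call the *pattern* of the setting. A *protocol* chooses settings and a stopping time using all past information, which may include the site and time of every impact. Implanted ions cannot be removed.

*If the available patterns span a space of dimension at most $K\le N$, and in particular if there are only $K$ settings, then every protocol has*

$$Y\le 2^{-(N-K)}. \tag{5}$$

*For $K\ge N/2$ this bound is attained.*

For attainment, divide the sites into $N-K$ pairs and $2K-N$ single sites, and let each setting expose one group uniformly. With ideal counting, each single site is filled with certainty and each pair with probability $1/2$.

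The closest earlier result concerns protocols that cannot see where ions land. Their yield is at most the largest permanent of a stochastic matrix whose rows are available patterns. Lavi [12] recently proved that an $N\times N$ stochastic matrix of rank at most $K$ has permanent at most

$$B(N,K)=\prod_{k=1}^K \frac{N_k!}{N_k^{N_k}}, \tag{6}$$

where the $N_k$ sum to $N$ and differ by at most one. This equals $2^{-(N-K)}$ for $K\ge N/2$. It does not cover feedback, which can raise the yield of a given apparatus. For example, with the patterns $(\frac23,\frac13,0)$ and $(0,\frac13,\frac23)$, the best fixed sequence of three ions succeeds with probability $8/27$. Choosing the later settings after locating the first ion gives $4/9$.

We prove Eq. (5) by bounding the yield with a volume and then estimating that volume. Let $L\subset\mathbb R^N$ be the span of the patterns and let $d=N-\dim L$. We may assume that $d\ge1$. We may also assume that every site can be reached, since otherwise $Y=0$, so $L$ contains a strictly positive vector. Write $|y|=\sum_i y_i$, and define the convex body

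$$C=\{y:\ 0\le y\le\Lambda\ \text{for some }\Lambda\in L\text{ with }|\Lambda|\le1\},$$

where inequalities hold coordinate by coordinate. Every pattern belongs to $C$. For a set $S$ of sites, let $C_S$ consist of the points of $C$ that vanish outside $S$. Put $V(S)=|S|!\,\mathrm{vol}_{|S|}(C_S)$ and $V(\emptyset)=1$.

The first step uses a pyramid argument due to Meyer [13]. The restriction $\pi_S$ of a pattern to $S$ lies in $C_S$. For each $i\in S$ with $\pi_i>0$, the pyramid with apex $\pi_S$ and base $C_{S\setminus i}$ therefore lies in $C_S$. Its volume is $\pi_i\,\mathrm{vol}(C_{S\setminus i})/|S|$. At any point $y$ of this pyramid, the index $i$ minimises $y_j/\pi_j$ over the $j\in S$ with $\pi_j>0$. Two such pyramids thus overlap only within a hyperplane, and

$$\sum_{i\in S}\pi_i\,V(S\setminus i)\le V(S). \tag{7}$$

Now suppose that $S$ is the set of empty sites and that no site has been hit twice. Given the past and the setting in force when the next ion arrives, the site of that ion has distribution $\pi$. Success requires it to land in $S$. By Eq. (7) and induction on $|S|$, the conditional probability of success is at most $V(S)$. Consequently

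$$Y\le N!\,\mathrm{vol}(C). \tag{8}$$

In the second step we write this volume as a $d$-dimensional integral. Let $P$ be the orthogonal projection onto $L^\perp$, and for $x\in L^\perp$ define

$$\|x\|=\min\{|z|:\ z\ge0,\ Pz=x\}.$$

This is the gauge of the polytope $F$ that is the convex hull of the projected coordinate vectors. Since $L$ contains a positive vector, $F$ has the origin in its interior. It need not be symmetric.

For $y\ge0$, the least value of $|\Lambda|$ over $\Lambda\in L$ with $\Lambda\ge y$ is $G(y)=|y|+\|-Py\|$, as is seen by writing $\Lambda=y+z$. The set $\{y\ge0:G(y)\le\lambda\}$ is $\lambda C$. Therefore

$$N!\,\mathrm{vol}(C)=\int_{y\ge0}e^{-G(y)}\,dy=\int_{L^\perp}f(x)\,e^{-\|-x\|}\,dx, \tag{9}$$

where $f(x)$ is the integral of $e^{-|y|}$ over the fibre $\{y\ge0:Py=x\}$. Note that $\int f=1$.

Translation by $z\ge0$ maps the fibre over $x$ into the fibre over $x+Pz$, and multiplies the integrand by $e^{-|z|}$. Hence

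$$f(x+x')\ge e^{-\|x'\|}f(x). \tag{10}$$

It follows that $f$ is finite and positive everywhere and that $\ln f$ is Lipschitz. Being integrable, $f$ then tends to zero at infinity and has a maximum $f_0$. The sets $A_\lambda=\{f\ge f_0e^{-\lambda}\}$, for $\lambda\ge0$, are nonempty and compact. By Eq. (10), $A_\lambda+\mu F\subset A_{\lambda+\mu}$ for $\mu\ge0$.

The last step uses the Brunn–Minkowski inequality [14], which states that $\mathrm{vol}(X+X')^{1/d}\ge\mathrm{vol}(X)^{1/d}+\mathrm{vol}(X')^{1/d}$ for nonempty compact sets in $\mathbb R^d$. Put $R(\lambda)=(\mathrm{vol}\,A_\lambda/\mathrm{vol}\,F)^{1/d}$. Then $R(\lambda+\mu)\ge R(\lambda)+\mu$. The function $T(a)=\inf\{\lambda\ge0:R(\lambda)\ge a\}$ therefore satisfies

$$T(2a)\le T(a)+a. \tag{11}$$

Decompose both factors in Eq. (9) into level sets, and bound the volume of each intersection by the smaller of the two volumes. With all integrals running from $0$ to $\infty$,

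$$
\begin{aligned}
Y&\le f_0\iint e^{-\lambda-\mu}\,\mathrm{vol}\big(A_\lambda\cap(-\mu F)\big)\,d\lambda\,d\mu\\
&\le f_0\,\mathrm{vol}F\iint e^{-\lambda-\mu}\min\{R(\lambda),\mu\}^d\,d\lambda\,d\mu\\
&=f_0\,\mathrm{vol}F\int e^{-T(a)-a}\,\mathrm d(a^d)\\
&\le f_0\,\mathrm{vol}F\int e^{-T(2a)}\,\mathrm d(a^d)\\
&=2^{-d}f_0\,\mathrm{vol}F\int e^{-T(a)}\,\mathrm d(a^d).
\end{aligned}
$$

The same decomposition of $f$ alone gives $f_0\,\mathrm{vol}F\int e^{-T(a)}\,\mathrm d(a^d)=\int f=1$. Thus $Y\le2^{-d}$, which proves Eq. (5). In particular, a yield above $1/2$ requires at least the $N$ settings that our process uses.

Tolerating defective sites does not remove this requirement. Equation (5) applies to any subset of the sites, because restricting the patterns cannot increase their rank and impacts elsewhere serve only as information. A union bound over subsets of size $N-j$ gives

$$\Pr(\text{at most } j\text{ sites lack exactly one ion})\le\binom Nj\,2^{-(N-K-j)}. \tag{12}$$

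For $j=0.01N$ the right side is below $2^{K-0.909N}$. A large array that is 99% correct still needs about $0.9N$ settings or more.

When there are only a few settings, a stronger bound holds. Let $\pi_1,\dots,\pi_K$ be their patterns, and regard each setting as supplying its own independent sequence of landing sites. Success implies that, for some counts $N_k$ summing to $N$, the first $N_k$ ions of each setting together fill the array. For given counts, this has probability $\prod_kN_k!$ times the coefficient of $\prod_kx_k^{N_k}$ in $\prod_i\sum_k\pi_{ki}x_k$.

This polynomial has nonnegative coefficients. At $x_k=N_k$ its $N$ factors sum to $N$, so its value is at most one. The probability is therefore at most $\prod_kN_k!/N_k^{N_k}$, with $0^0=1$. The sequence $\ln(j!/j^j)$ is concave, since its increments $-j\ln(1+1/j)$ decrease, so balanced counts give the largest product. Summing over the counts,

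$$Y\le\binom{N+K-1}{K-1}B(N,K). \tag{13}$$

For $K=1$ this is $N!/N^N$, however many detectors are used. Uniform exposure of balanced groups attains $B(N,K)$. By Stirling's formula, the optimal yield is then $\exp[-N+O(K\ln(eN/K))]$. With $K=o(N)$ settings, no feedback improves on the exponent of an uncounted implant. We have not determined whether feedback can exceed $B(N,K)$ for $1<K<N/2$.

Two practical limits of the selector should be noted. The first is beam divergence. Equation (3) requires $\delta>2H\alpha$, so a total tilt range $\Theta$ supports $n\le1+\Theta/2\alpha$.

The second is scattering from the rims of the holes. Suppose that one hole emits at most $\kappa$ scattered ions per unit solid angle and per unit incident fluence, and that $M$ holes are illuminated. These ions travel at least $H'=H-h-t/2$ before reaching a window, so their contribution to $\xi$ is at most

$$\frac{\kappa MNw^2}{H'^2A}. \tag{14}$$

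This favours a high selector with few holes. We have not calculated $\kappa$, and it must be measured. Straggle, annealing and the fan-out of a two-dimensional gate array are unchanged by our process.

As a specific design, consider $N=1024$ sites at the 300 nm pitch of Ref. [8], with $w=10$ nm and $h=100$ nm. Take $m=2$ and $q=16$. The selector is then a membrane with four holes, for which we choose $t=100$ nm, $u=130$ nm and $H=400\ \mu$m. With $\alpha=0.1$ mrad and $e=15$ nm, we have $b=120$ nm and $\delta=150$ nm. Addressing the array requires slopes below 6 mrad.

A common displacement of the holes merely offsets all the tilts. It must be calibrated beforehand, and the residual error counts towards $e$. We allow for it by taking $s_*=10$ mrad. Equation (3) then reads $121\le130<180$ and $1<10$, in nanometres, and $A=81\ \mathrm{nm^2}$. A current density of $0.2\ \mu\mathrm{A\,cm^{-2}}$ gives $1<r<1.25\ \mathrm{s^{-1}}$, for a mean total exposure of at most about 17 minutes.

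Equation (14) gives $\xi<10^{-4}$ provided that $\kappa\le3\times10^3\ \mathrm{nm^2\,sr^{-1}}$. This would hold if 1.7% of the ions crossing a hole were scattered uniformly into 0.1 sr. For comparison, Ref. [8] reports about 0.6% scattering for its smaller aperture, although that figure does not fix the angular distribution. Taking $\eta=0.9999$ and assuming $\nu=10^{-5}\ \mathrm{s^{-1}}$ and $\tau=1\ \mu$s, we obtain $\varepsilon<2.2\times10^{-4}$ and

$$Y>0.79 .$$

Without the selector, the same beam and detector give a yield below $10^{-442}$.

The process also extends to arrays larger than $n\times n$. With the full periodic selector of Eq. (1), the beam need only distinguish sites that are $np$ apart. Consider a Gaussian spot of standard deviation $\sigma$ centred on the target, with intensity taken as constant across each window, and put $\gamma=e^{-p^2/2\sigma^2}$. The unscattered contribution to $\xi$ is at most

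$$\Big(\sum_{l\in\mathbb Z}\gamma^{n^2l^2}\Big)^2-1\le5\gamma^{n^2}\qquad(\gamma^{n^2}\le0.1). \tag{15}$$

For an interior site of a large array, the left side with $n=1$ is the crosstalk of ordinary focused-beam implantation through the same windows. The selector thus multiplies the crosstalk exponent by $n^2$. For $\sigma=p/2$, taking $n=3$ reduces this contribution from 0.62 to $6\times10^{-8}$. For any $\sigma$, a value of $n$ of order $1+(\sigma/p)\sqrt{\ln N}$ makes it negligible over the whole array, subject to Eq. (3).

In conclusion, a fixed selector converts the few-qubit self-aligned process into one that loads many sites individually under a broad beam. In the straight-line model its yield matches that of an ideal scanned aperture with the same detector, with no probe to position and with donor locations set by the gate lithography. It does not improve detection efficiency or straggle. The number of settings it uses cannot be reduced, since each missing setting halves the upper limit on the yield, whatever feedback is available. The first experimental test should be a measurement of scattering from the selector.
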